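\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\numberwithin{table}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\W}{\mathcal{W}}

\begin{document}

\title{A Sharp Combination Theorem for Many Faces\\ in the Overlay of Many Arrangements}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We sharpen Har-Peled's Combination Theorem. Suppose that $k$ points mark faces of total complexity $C$ in $t$ arrangements of Jordan arcs, no two arcs crossing more than $s$ times. We show that the marked faces of the overlay have complexity $O\bigl(k\lambda_s(t)+\frac{\lambda_{s+2}(t)}{t}C\bigr)$, where $\lambda_s$ is the Davenport--Schinzel function, and that both terms are attained for every $s$. A second bound takes over when $t$ is large. For segments and pseudo-segments, the two give the exact order $\Theta(\min\{kt,k^{2/3}C^{2/3}\}+C\alpha(t))$ over the whole range of the parameters. In particular, the maximum complexity of $m$ faces in an arrangement of $n$ segments is $\Theta(m^{2/3}n^{2/3}+n\alpha(n))$, which closes the gap left by Aronov, Edelsbrunner, Guibas and Sharir in 1992. For $m$ faces in an arrangement of $n$ general arcs, we improve the bound $O(\sqrt m\,\lambda_{s+2}(n))$ to $O\bigl(m^{\frac{s+1}{2s+1}}n^{\frac{2s}{2s+1}}\frac{\lambda_s(n)}{n}+\lambda_{s+2}(n)\bigr)$.
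\end{abstract}

\section{Introduction}

Consider a set $\Gamma$ of Jordan arcs in the plane, no two of which have more than $s$ common points, where $s\ge1$ is fixed. The endpoints and intersection points of the arcs are the \emph{vertices} of the \emph{arrangement} $A(\Gamma)$. They cut the arcs into \emph{edges}, and the components of the rest of the plane are the \emph{faces}. The \emph{complexity} of a face counts the vertices and edges on its boundary. We make the usual general position assumption: arcs meet only in proper crossings of two arcs (see Remark~\ref{rem:degenerate}). When $s=1$ the arcs are called \emph{pseudo-segments}. We never require them to be $x$-monotone.

A \emph{Davenport--Schinzel sequence of order $s$} has no two equal neighbors and no alternation $a\cdots b\cdots a\cdots$ of length $s+2$. Let $\lambda_s(n)$ be the maximum length of such a sequence on $n$ symbols, and put
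\[
 \beta_s(n)=\frac{\lambda_s(n)}{n},\qquad \theta=\frac{s}{2s+1}.
\]
Then $\beta_1=1$, $\beta_2<2$, and $\beta_3(n)=\Theta(\alpha(n))$, where $\alpha\geq 1$ is the inverse Ackermann function. Every $\beta_s$ grows more slowly than any positive power of $n$; see \cite{SA95}. Implied constants may depend on $s$.

Now let $\Gamma$ be partitioned into $\Gamma_1,\dots,\Gamma_t$, so that $A(\Gamma)$ is the \emph{overlay} of the arrangements $A(\Gamma_i)$. Fix $k$ points off the arcs, and call a face \emph{marked} if one of them lies in it. Let $C$ be the total complexity of the marked faces of $A(\Gamma_1),\dots,A(\Gamma_t)$. For $t=2$, the Combination Lemma of Guibas, Sharir and Sifrony \cite{GSS89} bounds the complexity of the marked faces of the overlay by $O(k+C)$. Har-Peled extended it to any $t$:

\begin{theorem}[{\cite[Theorem 3.4]{Har99}}]\label{thm:old}
The marked faces of the overlay have total complexity $O\bigl(k\lambda_{s+2}(t)+\beta_{s+2}(t)\,C\bigr)$.
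\end{theorem}

He showed that the second term is tight, and suggested that the first is often too large.

When each arc forms its own arrangement, we get the classical problem of bounding the complexity of $m$ faces in an arrangement of $n$ arcs. For general arcs, the best bound known to us is $O(\sqrt m\,\lambda_{s+2}(n))$ \cite{EGP92,Har99}. For lines, the answer is $\Theta(m^{2/3}n^{2/3}+n)$ \cite{CEG90}. For segments, Aronov et al.\ \cite{AEGS92} proved the upper bound $O(m^{2/3}n^{2/3}+n\alpha(n)+n\log m)$, while the known lower bound has only the first two terms. For $x$-monotone pseudo-segments, Agarwal, Aronov and Sharir \cite{AAS03} obtained $O(m^{2/3}n^{2/3}+n\log^2n)$.

In this paper we improve Theorem~\ref{thm:old}, and with it these bounds for segments, pseudo-segments and general arcs. We puncture every marked face and follow each arc from one visit to a marked face to the next. Drawing a graph in this way is Sz\'ekely's method \cite{Sze97}, which was applied to faces in \cite{DP98,AAS03}. The obstacle is that many arcs may visit the same faces. We get around it by counting homotopy classes of short sequences of visits, which we call \emph{chains}. Two parallel chains must either cross often, or one of them becomes trapped.

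In Section~\ref{sec:chains} we prove a crossing lemma for chains. It extends Przytycki's bound on non-homotopic arcs with few crossings \cite{Prz15}, and the resulting crossing lemma of Hubard and Parlier \cite{HP24}. The induction in Section~\ref{sec:words} is a combinatorial version of Przytycki's argument. The use of separators in Section~\ref{sec:sep} follows Pach, Spencer and T\'oth \cite{PST00}.

In Sections~\ref{sec:colored} and~\ref{sec:overlay} we prove our main result: the marked faces of the overlay have complexity
\[
 O\Bigl(\beta_s(t)\min\bigl\{kt,\;k^{1-\theta}C^{2\theta}\bigr\}+\beta_{s+2}(t)\,C\Bigr).
\]
For $s=1$ this is tight over the whole range. For odd $s$ it is tight whenever $C^2\ge kt^3$. For even $s$ it is tight if, in addition, $C\ge kt^{\varepsilon}$ for a fixed $\varepsilon>0$. For $s\ge2$ we do not determine the exact order outside these ranges.

In Section~\ref{sec:sparse} we deduce bounds for $m$ faces of a single arrangement with $w$ crossings. For segments and pseudo-segments we get $O(m^{2/3}w^{1/3}+n\alpha(w/n))$, matching the lower bound of \cite{AEGS92}. For general arcs we reach the exponents of the Pach--Sharir bound for incidences with points \cite{PS98}. Whether those exponents are optimal for $s\ge2$ is a well-known open problem; see \cite{SZ26}.

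\section{The Number of Chains on a Sphere with Holes}\label{sec:chains}

\subsection{Introduction}

Let $\Sigma$ be the sphere with the interiors of $m\ge1$ disjoint closed discs, the \emph{holes}, removed. All curves may be taken to be piecewise linear. A \emph{link} is a directed simple path in $\Sigma$ that meets $\partial\Sigma$ exactly in its two endpoints. A link with both ends on a hole $D$ splits the complement of $D$ into two discs, its left and right \emph{sides}. A link is \emph{trivial} if its ends are on the same hole and one of its sides contains no hole.

Equivalently, a link is trivial if it is homotopic, with its ends fixed, to a path in $\partial\Sigma$. Indeed, a side without holes provides such a homotopy. Conversely, if both sides contain holes, then closing the link through $D$ gives a Jordan curve separating two holes, and this curve is not contractible in $\Sigma\cup D$.

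\begin{defn}
A \emph{chain} of length $q$ is a simple path formed by $q$ nontrivial links $e_1,\dots,e_q$, where each $e_{j+1}$ starts at the endpoint of $e_j$ and leaves it on the left of $e_j$. An \emph{$s$-system} is a finite family of chains in general position, any two of which meet in at most $s$ points, all of them proper crossings in the interior of $\Sigma$.
\end{defn}

In this section $s=0$ is allowed, $q\ge2s+3$ is fixed, and constants may also depend on $q$.

\begin{theorem}[Crossing Lemma for Chains]\label{thm:chains}
An $s$-system of chains of length $q$ with a total of $X$ crossings has $O(m+m^{1-\theta}X^{\theta})$ chains. For $s=0$ the bound is $O(m)$.
\end{theorem}

The chains are not assumed to be pairwise non-homotopic; this will follow from their length. We first prove a lemma on words, then use it to bound the number of chains in terms of $m$ alone, and finally bring in $X$.

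\subsection{Words with Few Inversions}\label{sec:words}

Suppose we have a finite alphabet and a set of $M$ \emph{transitions} $x\to y$. Here $y$ is a \emph{successor} of $x$, and $x$ is a \emph{predecessor} of $y$. For each letter, we are given a linear order on its successors and a linear order on its predecessors. A \emph{word} is a sequence of at least two letters that follows transitions, from a letter with no predecessor to a letter with no successor.

An \emph{inversion} of two words $W,W'$, possibly equal, is an occurrence of a contiguous block $aUb$ in $W$ together with an occurrence of $a'Ub'$ in $W'$, where $U$ is nonempty, and either $a<a'$ and $b>b'$, or $a>a'$ and $b<b'$.

\begin{lemma}\label{lem:words}
Let $\W$ be a finite set of words. If no word has an inversion with itself, and any two words have at most $s$ inversions, then $|\W|=O(M^{s+1})$.
\end{lemma}

\begin{proof}
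Let $P,P'$ be distinct prefixes of words, ending in the same letter. Neither is a suffix of the other, since a first letter has no predecessor. So they end in $aU$ and $a'U$, with $U$ nonempty and $a\ne a'$. Write $P\prec P'$ if $a<a'$. This is a lexicographic, hence linear, order on the prefixes ending in a given letter. An inversion is then the same as a pair of prefixes $Pb$ of $W$ and $P'b'$ of $W'$, where $P,P'$ are distinct and end in the same letter, and $b,b'$ are distinct and ordered oppositely to $P,P'$.

A \emph{gap} of a letter $x$ is the place between two consecutive successors of $x$. There are at most $M$ gaps. A prefix $P$ ending in $x$ \emph{forks} at a gap $g$ of $x$ if some word $P^-\in\W$ continues $P$ with a letter below $g$, and some word $P^+\in\W$ continues it with a letter above $g$. Let $F_g$ be the set of these prefixes. The forest of all prefixes has at most $M$ roots and exactly $|\W|$ leaves, and a node with $c$ children forks at $c-1$ gaps or more. Hence
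\begin{equation}\label{eq:fork}
 |\W|\le M+\sum_g|F_g| .
\end{equation}

Fix a gap $g$ of $x$. Insert into it a new successor $*$ of $x$, which has no successors itself, and consider the words $P*$ for $P\in F_g$. We observe:
\begin{quote}
$(\dagger)$ If $P\in F_g$, and $Qy$ is a prefix of $P$ with $Q$ ending in $x$, then $Q\prec P$ if and only if $y<*$.
\end{quote}
Indeed, $Q\prec P$ and $y>*$ would give an inversion of $P^-$ with itself, while $Q\succ P$ and $y<*$ would give one of $P^+$ with itself. It follows that $P*$ has no inversion with itself.

Next let $P\prec P'$ be in $F_g$. We claim that every inversion of $P*$ and $P'*$ is also an inversion, at the same positions, of $P^+$ and $P'^-$. This is clear if it does not involve $*$. Suppose it pairs $P*$ with a prefix $Qy$ of $P'$. The case $Q\prec P$, $y>*$ is excluded by $(\dagger)$, because then $Q\prec P'$. So $Q\succ P$ and $y<*$, and the inversion survives when $*$ is replaced by the larger letter that follows $P$ in $P^+$. Symmetrically, an inversion pairing $P'*$ with a prefix $Qy$ of $P$ has $Q\prec P'$ and $y>*$, and it survives in $P'^-$. This proves the claim.

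The words $P^+$ and $P'^-$ have one further inversion, formed by $P$ and $P'$ with their next letters. So they are distinct, and $P*$ and $P'*$ have at most $s-1$ inversions. For $s=0$ this means $|F_g|\le1$. For $s\ge1$, induction gives $|F_g|=O((M+1)^s)$. Now apply \eqref{eq:fork}.
\end{proof}

\subsection{A Bound in Terms of the Number of Holes}

\begin{lemma}\label{lem:holes}
An $s$-system of chains of length $q$ has $O(m^{s+1})$ chains.
\end{lemma}

\begin{proof}
Adding holes away from the chains keeps links nontrivial, so assume $m\ge3$. Take a triangulation of the sphere with the holes as its vertices, in general position with respect to the chains. Its edges, the \emph{gates}, cut $\Sigma$ into $2m-4$ hexagons, whose sides lie alternately on gates and on $\partial\Sigma$. The gates and $\partial\Sigma$ cut the chains into \emph{chords} of the hexagons.

\medskip
(1) \emph{We may assume that each chord joins two different sides.} A chord with both ends on one boundary side would be a trivial link. Suppose some chord has both ends on one gate. Choose such a chord $c$ for which the interval $I$ between its ends is minimal. Every other chord of that hexagon with an end in $I$ has its other end outside $I$, and therefore crosses $c$. In particular, it belongs to another chain. Reroute $c$ along $I$, just across the gate. Each new crossing replaces a lost crossing with the same chain. The chain stays simple, and its links keep their homotopy classes and are unchanged near their ends. The number of crossings with gates drops, so this process terminates.

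\medskip
(2) \emph{The word of a chain.} Follow a chain and write one letter for each endpoint of a chord. At a gate, the letter records the gate, the direction of crossing, and the index of the current link. At the $j$th point on $\partial\Sigma$, for $0\le j\le q$, it records $j$ and the hexagon side containing the point. The successors of a letter correspond to the other five sides of the hexagon about to be traversed. Its predecessors correspond to the other five sides of the hexagon just traversed. So there are $O(m)$ transitions.

We order successors, predecessors, and the points carrying a given letter, as they are seen by someone walking along the chain: from left to right in odd links, and from right to left in even links. Passing a gate preserves left and right, while turning back at $\partial\Sigma$ exchanges them. Hence the points carrying a letter get the same order on arrival as on departure. Two disjoint chords that start with the same letter, or end with the same letter, have their starting points in the same order as their endpoints.

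Consider an inversion $aUb$, $a'Ub'$ of the words of two chains. It matches $|U|+1$ chords of one chain with $|U|+1$ chords of the other. If all matched pairs were disjoint, the order of $a,a'$ would propagate to $b,b'$. So some matched pair crosses. A matched pair determines its inversion, by extending the common letters as far as possible in both directions. Thus different inversions give different crossings. Therefore two chains have at most $s$ inversions, and a chain has none with itself. By Lemma~\ref{lem:words}, there are $O(m^{s+1})$ distinct words.

\medskip
(3) \emph{Different chains have different words.} Suppose that $W=e_1\cdots e_q$ and $W'=e_1'\cdots e_q'$ have the same word. They cross at most $s$ times and $q-2>2s$. So for some $j\le q-2$, the link $e_j$ misses $W'$ and the link $e_j'$ misses $W$. Corresponding chords of $e_j$ and $e'_j$ bound quadrilaterals in their hexagons. Gluing these in order gives a rectangle $R$ immersed in $\Sigma$. Its vertical sides are $e_j$ and $e_j'$, both directed upward, and its top and bottom lie on $\partial\Sigma$.

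One of the two links, say $e_j$, has $R$ on its left. Then $e_{j+1}$ starts into $R$. It meets neither vertical side again, so it lifts to a path in $R$. Being nontrivial, it cannot end on the top, so it ends on the bottom. Now $e_j$, $e_{j+1}$ and a piece of the bottom bound a triangle in $R$, lying on the left of $e_{j+1}$. The link $e_{j+2}$ starts into this triangle and cannot cross $e_j$ or $e_{j+1}$. Hence both of its ends are on the bottom, and it is trivial, a contradiction.
\end{proof}

\subsection{Proof of the Crossing Lemma}\label{sec:sep}

We use Miller's cycle separator theorem \cite{Mil86}: a plane triangulation with $V$ vertices, carrying nonnegative weights, has a simple cycle with $O(\sqrt V)$ vertices such that at most $2/3$ of the weight lies strictly on each side.

\begin{proof}[Proof of Theorem~\ref{thm:chains}]
The case $s=0$ is Lemma~\ref{lem:holes}. Let $s\ge1$, let $N$ be the number of chains, and assume $N\ge m$. Put $\Delta=\lceil(q+1)N/m\rceil$. If the chains meet a hole in more than $\Delta$ points, replace it by several smaller holes inside it. Give each of them $\Delta$ consecutive points (the last possibly fewer), and extend the links without creating crossings. Links stay nontrivial. There are now at most $2m$ holes, each met in at most $\Delta$ points.

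Fix $r\ge12$. We recursively split every subproblem that has $\mu>r$ holes. Let $Y$ be its number of crossings. Surround each hole by $\Delta$ nested rings, close enough that each ring is crossed at most $2\Delta$ times, and contract the holes to points. The chains and rings form a plane graph of size $O(Y+\mu\Delta^2)$. Subdivide its edges and triangulate it. Giving weight $1$ to the holes and $0$ to the other vertices, we obtain a separating cycle $Z$ with $O(\sqrt{Y+\mu\Delta^2})$ vertices.

If $Z$ passes through a hole, it meets all $\Delta$ rings of that hole. Otherwise it would lie inside one ring, leaving the other $\mu-1$ holes on one side. So $Z$ passes through at most $|Z|/\Delta$ holes. A hole lies on at most $\Delta$ chains, and any other vertex on at most two. Thus at most $3|Z|$ chains meet $Z$, and we discard them.

Each side of $Z$ yields a subproblem. It consists of the chains and holes strictly on that side, and one new hole covering $Z$ and the other side. Links stay nontrivial: if a side of a link contained a hole that has disappeared, it now contains the new hole. The two subproblems have $\mu_1,\mu_2\le 2\mu/3+1\le3\mu/4$ holes, and $\mu_1+\mu_2\le\mu+2$. In particular, the quantity $\max\{\mu-2,0\}$ for the parent is at least its sum over the two children.

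For $i\ge0$, consider the subproblems with $r(4/3)^i<\mu\le r(4/3)^{i+1}$. None is an ancestor of another, so together they have $O(m)$ holes and at most $X$ crossings. Their number is therefore $O((3/4)^im/r)$. By the Cauchy--Schwarz inequality, they discard
\[
 O\Bigl(\sqrt{(3/4)^i\,m/r}\cdot\sqrt{X+m\Delta^2}\Bigr)
\]
chains. There are $O(m/r)$ splits in all, so the final subproblems have $O(m)$ holes in total. Each has at most $r$ holes, so by Lemma~\ref{lem:holes} they contain $O(mr^s)$ chains. Summing over $i$, and using $m\Delta=O(N)$, we get
\[
 N=O\Bigl(mr^s+\sqrt{mX/r}+N/\sqrt r\Bigr).
\]
Choose $r=c\,(1+mX/N^2)$, with $c$ a large constant. The last two terms then contribute at most $N/2$, so $N=O(m(1+mX/N^2)^s)$. Hence either $N=O(m)$ or $N^{2s+1}=O(m^{s+1}X^s)$.
\end{proof}

\section{The Complexity of Many Faces in Arrangements}

\subsection{Davenport--Schinzel Sequences}

To \emph{restrict} a sequence to a set of symbols, delete all other symbols and then merge equal neighbors. We use the following result of Har-Peled.

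\begin{theorem}[{\cite[Theorem 2.4]{Har99}}]\label{thm:restrict}
Let the symbols of a Davenport--Schinzel sequence $S$ of order $s$ be partitioned into $t$ classes, and let the restrictions of $S$ to the classes have total length $L$. Then $|S|=O(\beta_s(t)L)$.
\end{theorem}

Since $\lambda_s$ is superadditive, $\beta_s(u)\le2\beta_s(t)$ for $u\le t$. The lower bounds need a converse.

\begin{lemma}\label{lem:beta}
For every fixed integer $c\ge1$, we have $\beta_s(t^c)=O(\beta_s(t))$.
\end{lemma}

\begin{proof}
Let $S$ be a longest sequence of order $s$ on $n$ symbols, and let $g=\lfloor n^{1/(s+1)}\rfloor$. Take any $g$ disjoint contiguous blocks of $S$. Any $s+1$ of them have at most one common symbol, since two would form an alternation of length $s+2$. A symbol occurring in $j$ blocks is common to $\binom j{s+1}\ge j-s$ such sets. So the numbers of distinct symbols in the blocks add up to at most $sn+\binom g{s+1}\le(s+1)n$.

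Put $u=\lfloor(s+1)n/g\rfloor+1$. Then $S$ does not contain $g$ disjoint blocks with $u$ distinct symbols each. Cutting greedily, we split $S$ into at most $g$ blocks with at most $u$ symbols each. Hence $\beta_s(n)\le(s+2)\beta_s(u)$, where $u=O(n^{s/(s+1)})$. For large $t$, a bounded number of such steps leads from $t^c$ to a number below $t$.
\end{proof}

\subsection{Many Faces in a Colored Arrangement}\label{sec:colored}

A \emph{corner} of a face is one of the four wedges at a crossing, if that wedge lies in the face. Each edge on the boundary of a face ends at a corner of the face or at an endpoint of an arc. So, up to a constant factor, the complexity of a set of faces is the number of their corners plus the number of endpoints on their boundaries.

\begin{theorem}\label{thm:colored}
Let $\Gamma$ consist of $n$ arcs with $w$ crossings, colored with $t$ colors so that arcs of the same color are disjoint. Then any $m$ faces of $A(\Gamma)$ have total complexity
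\[
 O\Bigl(\beta_s(t)\min\bigl\{mt,\;m+m^{1-\theta}w^{\theta}\bigr\}+\beta_{s+2}(t)\,n\Bigr).
\]
\end{theorem}

The plan of the proof is as follows.
\begin{itemize}
\item We put a hole in each face and group the visits of each arc to the holes into \emph{runs}. Theorem~\ref{thm:chains} bounds the number of runs.
\item Around one hole, the runs form a Davenport--Schinzel sequence of order $s+2$, as in the analysis of a single face in \cite{GSS89,Har99}.
\item If we omit the first and last run of every arc, the order drops to $s$. So the factor $\beta_{s+2}$ is paid for only $O(n)$ runs.
\end{itemize}

\begin{proof}
It suffices to count corners. We work on the sphere.

\medskip
(1) \emph{Teeth.} Put a small hole in each of the $m$ faces. Inside the face, join the hole to all the corners by disjoint paths. These can be drawn one at a time, since each region left by the earlier paths still borders the hole. Replace each path by two parallel paths, called \emph{teeth}, ending on the two arcs that form the corner. Each corner thus gives two teeth that are neighbors around the hole and are attached to different arcs.

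Next replace each arc by two disjoint copies of the same color, running closely along its two sides. Direct each copy so that the original is on its left, and let each tooth stop at the copy it reaches first. From now on, ``arc'' means one of these $2n$ directed copies. They have $4w$ crossings, at most $s$ for each pair. Every tooth is attached to the right side of one arc, and meets no other arc or tooth.

\medskip
(2) \emph{Runs.} If a tooth $a$ precedes a tooth $b$ on an arc $\xi$, let $[a,b]$ be the link that follows $a$ from its hole to $\xi$, then follows $\xi$, and then follows $b$ to its hole. For three teeth $a,b,c$ in this order, $[a,c]$ is homotopic to $[a,b]$ followed by $[b,c]$. So if two of these three links are trivial, then so is the third.

Cut the sequence of teeth of $\xi$ wherever the link between consecutive teeth is nontrivial, and call the pieces \emph{runs}. All teeth of a run go to the same hole. A link between teeth of the same run is trivial, and a link between teeth of consecutive runs is nontrivial. The first and last runs of an arc are \emph{extreme}, and the others are \emph{inner}. There are at most $4n$ extreme runs.

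Put $q=2s+3$ and choose one tooth from each run. Divide the chosen teeth of each arc into consecutive groups of $q+1$, leaving over at most $q$. Each group gives a chain of length $q$: follow the arc from the first tooth to the last, with a thin detour to the hole along each intermediate tooth of the group. The teeth are on the right of the arc, so each link leaves the hole on the left of the previous link.

These chains cross only where their arcs do. So they form an $s$-system with at most $4w$ crossings, and the chains of any one color form a $0$-system. Applying Theorem~\ref{thm:chains} in both ways, we find that the number of runs is
\begin{equation}\label{eq:runs}
 O\bigl(n+\min\{mt,\;m+m^{1-\theta}w^\theta\}\bigr).
\end{equation}

\medskip
(3) \emph{The sequence at a hole.} Fix a hole $D$. Walk once around it, with $D$ on the right, and list its teeth. An arc and its teeth at $D$ form a tree drawn outside $D$, with all teeth on the right of the arc. Hence these teeth are listed in a cyclic shift of their order along the arc. The shift breaks at most one run of the arc into two parts. Call these parts, and the unbroken runs, \emph{symbols}. The teeth of a symbol are listed in their order along the arc, and two symbols of the same arc do not interleave.

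Replace each tooth in the list by its symbol and merge equal neighbors. Call the resulting sequence $S$. By (1), the face containing $D$ has at most $|S|$ corners.

Suppose that teeth $c_1,\dots,c_\ell$, listed in this order, belong alternately to two symbols, on different arcs $\xi$ and $\eta$. For $1\le i\le\ell-3$, the links $[c_i,c_{i+2}]$ and $[c_{i+1},c_{i+3}]$ have interleaved ends on $\partial D$, so they cross. This gives $\ell-3$ different crossings of $\xi$ and $\eta$. Thus $S$ has order $s+2$. Moreover, its restriction to any set of symbols of one color has order $2$, and so has length at most twice the number of these symbols.

\medskip
(4) \emph{The restriction of $S$ to the symbols of inner runs has order $s$.} Let $a,b$ be teeth of one inner symbol on $\xi$, with $a$ before $b$. One side of $[a,b]$ contains no hole, and we claim that it is the right side. Beyond $b$, the arc $\xi$ enters the left side and cannot leave it. If the left side had no hole, then the link from $b$ to the next run of $\xi$ would lie in a disc meeting $\partial\Sigma$ in a single interval, and would be trivial. This proves the claim. Call the right side of $[a,b]$ its \emph{pocket}.

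Any tooth $c$ listed between $a$ and $b$ lies in this pocket. Suppose that $c$ belongs to an inner run of another arc $\eta$. The links joining $c$ to the previous run and to the next run of $\eta$ are nontrivial, so neither stays in the pocket. Therefore $\eta$ crosses the part of $\xi$ between $a$ and $b$ at least twice, once before $c$ and once after $c$.

Now take an alternation $c_1,\dots,c_\ell$ as in (3), with $\ell\ge3$, both symbols inner, and $c_1$ on $\xi$. If $\ell$ is odd, the pockets of $[c_1,c_3],\dots,[c_{\ell-2},c_\ell]$ give $\ell-1$ different crossings. If $\ell$ is even, the pockets of $[c_1,c_3],\dots,[c_{\ell-3},c_{\ell-1}]$ give $\ell-2$ crossings, all before $c_{\ell-1}$ on $\xi$. The pocket of $[c_{\ell-2},c_\ell]$ contains $c_{\ell-1}$, and gives one more crossing, after $c_{\ell-1}$ on $\xi$. In both cases $\ell\le s+1$, as required.

\medskip
(5) \emph{Summation.} Let $i_D$ and $x_D$ be the numbers of inner and extreme runs at $D$. Apply Theorem~\ref{thm:restrict} with the colors as classes. By (3) and (4), the restriction of $S$ to the inner symbols has length $O(\beta_s(t)\,i_D)$, and its restriction to the extreme symbols has length $O(\beta_{s+2}(t)\,x_D)$. A further application, with the two classes ``inner'' and ``extreme'', gives
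\[
 |S|=O\bigl(\beta_s(t)\,i_D+\beta_{s+2}(t)\,x_D\bigr).
\]
Sum over all holes, using \eqref{eq:runs} and $\sum_Dx_D\le4n$.
\end{proof}

\begin{remark}\label{rem:degenerate}
Degenerate vertices can be removed after the teeth are drawn. In a small disc around such a vertex, replace the arcs by generic chords, any two of which cross at most once. So, without general position, the proof still bounds the number of places where the boundary of a face passes from one arc to another, if $w$ counts every pair of arcs at every common point.
\end{remark}

\subsection{Many Faces in the Overlay of Many Arrangements}\label{sec:overlay}

\begin{theorem}[Sharp Combination Theorem]\label{thm:main}
Let $A(\Gamma_1),\dots,A(\Gamma_t)$ be arrangements of Jordan arcs, where any two arcs of $\bigcup_i\Gamma_i$ intersect at most $s$ times. Suppose that $k$ points mark faces of total complexity $C$ in these arrangements. Then the marked faces of the overlay have total complexity
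\[
 O\Bigl(\beta_s(t)\min\bigl\{kt,\;k^{\frac{s+1}{2s+1}}C^{\frac{2s}{2s+1}}\bigr\}+\beta_{s+2}(t)\,C\Bigr).
\]
In particular, it is $O\bigl(k\lambda_s(t)+\beta_{s+2}(t)\,C\bigr)$.
\end{theorem}

\begin{proof}
Each marked face of the overlay lies in a marked face of every $A(\Gamma_i)$. So the marked faces of the overlay have $O(C)$ endpoints on their boundaries, and $O(C)$ corners formed by two arcs of the same $\Gamma_i$.

To count the other corners, keep only the edges of the marked faces of each $A(\Gamma_i)$. Shorten them slightly at both ends and give them color $i$. We obtain at most $C$ arcs with $w\le sC^2$ crossings, and arcs of the same color are disjoint. Deleting parts of arcs only enlarges faces, so each corner in question is still a corner of a marked face. The number $m$ of marked faces is at most $k$, and at most $w+1$ by Euler's formula. Hence $m+m^{1-\theta}w^\theta=O(k^{1-\theta}C^{2\theta})$, and Theorem~\ref{thm:colored} gives the bound.
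\end{proof}

For the lower bounds, we use the standard realization of a sequence by a lower envelope \cite{SA95}, with both ends of the curves prescribed.

\begin{lemma}\label{lem:reroute}
Let $h$ curves cross a box $x$-monotonically from left to right, numbered from bottom to top on its left side. Let $S$ be a sequence with no equal neighbors, in which all of $1,\dots,h$ occur, with their first occurrences in this order. The curves can be redrawn in the box, with the same ends, so that their lower envelope has at least $|S|-1$ vertices. Two curves whose longest alternation in $S$ has length $\ell$ then cross $\ell-1$ or $\ell$ times, whichever has the parity forced by their ends.
\end{lemma}

\begin{proof}
Sweep from left to right. For each entry of $S$ in turn, bring that curve to the bottom, crossing the curves below it. Every entry after the first creates a vertex of the envelope, and a given pair crosses exactly $\ell-1$ times. Finally, sort the curves into the required order, crossing each pair at most once.
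\end{proof}

A point in the box below the envelope marks a face containing all these vertices. We apply the lemma to grid configurations of the kind introduced by Elekes \cite{Ele02}. Write $[L]=\{1,\dots,L\}$.

\begin{theorem}\label{thm:lower}
Let $2\le t\le C$ and $1\le k\le C^2$. There are $t$ arrangements of total complexity $O(C)$, and at most $k$ points, for which the marked faces of the overlay have complexity
\begin{enumerate}
\item[(a)] $\Omega(\beta_{s+2}(t)\,C)$, for every $s$;
\item[(b)] $\Omega(k\lambda_s(h))$, if $s$ is odd, where $h=\max\{2,\min\{t,\lfloor(C^2/k)^{1/3}\rfloor\}\}$;
\item[(c)] $\Omega(k\lambda_s(t))$, if $s$ is even, $C^2\ge kt^3$, and $C\ge kt^\varepsilon$ for a fixed $0<\varepsilon<1$.
\end{enumerate}
For $s=1$ the arcs can be straight segments.
\end{theorem}

\begin{proof}
Part (a) is the lower bound of \cite[Theorem 2.1]{Har99}; for segments it uses the construction of \cite{WS88}. In the other two parts, each arrangement consists of disjoint arcs, so its complexity is linear in their number. Curves are clipped to a large box. Remaining degeneracies are removed at the end, by a small perturbation or as in Remark~\ref{rem:degenerate}.

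\medskip
(b) We have $kh^3\le8C^2$. If $k<h$, then $kh=O(C)$ and (a) suffices. Otherwise let $L=\lfloor\sqrt{k/h}\rfloor$. Take the $\Theta(k)$ points of $[L]\times[hL]$, and all lines through them with slopes in $[h]$. Form one arrangement for each slope. There are at most $2h^2L=O(C)$ lines, and $h$ of them pass through each point.

In a small box around each point, apply Lemma~\ref{lem:reroute} with a sequence of order $s$ and length $\lambda_s(h)$. Each pair of lines in the box must cross there an odd number of times, and $s$ is odd. So the pair crosses at most $s$ times in the box, and it meets nowhere else. Each box contributes $\Omega(\lambda_s(h))$ vertices.

For straight segments, instead replace each line by two parallel lines at a small distance $\delta$ on either side. Around each grid point, $2h$ lines are then tangent to a circle of radius $\delta$, and they bound a face with $2h$ edges.

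\medskip
(c) If $C\ge kt$, use (a). If $t$ is bounded by a constant, use (b) with $s=1$. Otherwise put
\[
 L=\lfloor kt/C\rfloor,\qquad u=\lfloor t^{\varepsilon/3}\rfloor,\qquad B=\lfloor t/(4u)\rfloor .
\]
The hypotheses give $L\le t^{1-\varepsilon}$ and $tL^2\le k$. As $t$ is large, $uL\le B$.

Take the points of $[L]\times[BL]$, and the parabolas $y=ax^2+bx+c$ with integer coefficients $a\in[u]$, $-2B\le b\le B$ and $|c|\le2BL$. Form one arrangement for each pair $(a,b)$. This gives at most $t$ arrangements and $O(tBL)$ parabolas. For each grid point $(x_0,y_0)$, each $\mu\in[B]$ and each $a\in[u]$, the parabola
\[
 y=a(x-x_0)^2+\mu(x-x_0)+y_0
\]
is in the family. So if we group the parabolas through a grid point by their slope there, at least $B$ groups have size $u$.

On the left side of a small box around the point, each group is contiguous. Take a longest sequence of order $s$ on each group, concatenate these sequences from the lowest group to the highest, and apply Lemma~\ref{lem:reroute}. Two parabolas of the same group are tangent, and meet nowhere else. They must cross an even number of times in the box, and $s$ is even, so they cross at most $s$ times. Two parabolas of different groups cross exactly once in the box, as they did before. Thus no pair crosses more than $s$ times overall.

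By Lemma~\ref{lem:beta}, each box contributes $\Omega(B\lambda_s(u))=\Omega(t\beta_s(u))=\Omega(\lambda_s(t))$ vertices. Finally, place $\lfloor k/(BL^2)\rfloor$ copies of this construction far apart, sharing the same $t$ arrangements. They have $\Theta(k)$ points and $O(kt/L)=O(C)$ arcs.
\end{proof}

Constant factors in $C$ do not affect the order of these bounds, so we obtain:

\begin{corollary}\label{cor:tight}
Let $2\le t\le C$ and $1\le k\le C^2$. For segments, and for pseudo-segments, the maximum complexity of the marked faces of the overlay is
\[
 \Theta\bigl(\min\{kt,\;k^{2/3}C^{2/3}\}+C\alpha(t)\bigr).
\]
For general $s$, it is $\Theta\bigl(k\lambda_s(t)+\beta_{s+2}(t)\,C\bigr)$, provided that $C^2\ge kt^3$ and, if $s$ is even, $C\ge kt^\varepsilon$.
\end{corollary}

\subsection{Many Faces in Dense and Sparse Arrangements}\label{sec:sparse}

\begin{theorem}\label{thm:many}
Let $\Gamma$ consist of $n$ Jordan arcs, any two intersecting at most $s$ times, with $w\ge1$ crossings in total. Then any $m$ distinct faces of $A(\Gamma)$ have total complexity
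\[
 O\Bigl(\beta_s(d)\,m^{\frac{s+1}{2s+1}}w^{\frac{s}{2s+1}}+\beta_{s+2}(d)\,n\Bigr),
 \qquad\text{where } d=1+\Bigl\lceil\frac{w}{m+n}\Bigr\rceil .
\]
\end{theorem}

\begin{proof}
By deleting tiny intervals, cut the arcs into at most $n+2w/(d-1)=O(m+n)$ pieces, each with at most $d-1$ crossings. Every corner of the given faces survives, and these corners lie in at most $m$ faces. Color the pieces greedily with $d$ colors. Since $m\le w+1\le2w$, Theorem~\ref{thm:colored} gives the bound
\[
 O\bigl(\beta_s(d)\,m^{1-\theta}w^\theta+\beta_{s+2}(d)(m+n)\bigr).
\]
Finally, $d=O(w/m)$, so $m\beta_{s+2}(d)=O(md^\theta)=O(m^{1-\theta}w^\theta)$.
\end{proof}

The previous bound for general arcs was $O\bigl((n+\sqrt{mw})\beta_{s+2}(n)\bigr)$ \cite{Har99}. Our first term is smaller than the term involving $\sqrt{mw}$ by a factor of $\Omega\bigl((w/m)^{1/(4s+2)}\bigr)$. For $s=1$, Theorem~\ref{thm:many} matches the lower bounds that Aronov et al.\ \cite{AEGS92} proved for segments:

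\begin{corollary}\label{cor:segments}
For $m\le\binom n2+1$, the maximum complexity of $m$ faces in an arrangement of $n$ segments, or of $n$ pseudo-segments, is
\[
 \Theta\bigl(m^{2/3}n^{2/3}+n\alpha(n)\bigr).
\]
If there are $w\ge1$ crossings, the complexity is $O\bigl(m^{2/3}w^{1/3}+n\alpha(\lceil w/n\rceil)\bigr)$, and this too is tight in the worst case.
\end{corollary}

\begin{remark}
By Theorem~\ref{thm:many}, any $m\le n^{1/(s+1)}$ faces have total complexity $O(\lambda_{s+2}(n))$, the same as the bound for a single face. The exponent $1/(s+1)$ is optimal for every $s$.

To see this, let $Y\ge L^s$, and take the polynomials $\sum_{i=0}^sa_ix^i$ with integer coefficients $0\le a_i<Y/L^i$. There are $n=\Theta(Y^{s+1}/L^{s(s+1)/2})$ of them. Each passes through $L$ points of a grid with $m=(s+1)LY$ points. At each point, apply Lemma~\ref{lem:reroute} with a sequence that lists every curve once. Two curves then cross there once or twice, according to whether their intersection multiplicity is odd or even. So they cross at most $s$ times overall. The marked faces have at least $nL-m$ vertices. For small $\varepsilon>0$, the choice $L\approx n^{2\varepsilon/(s+2)}$ gives $O(n^{1/(s+1)+\varepsilon})$ faces of complexity $\Omega(n^{1+2\varepsilon/(s+2)})$.
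\end{remark}

\begin{remark}
If the arcs can be cut into $\chi$ pseudo-segments, then Corollary~\ref{cor:segments} bounds the complexity of $m$ faces by $O(m^{2/3}w^{1/3}+\chi\alpha(\chi))$. For example, Suk and Zhou \cite{SZ26} show that $\chi=O(n+\sqrt{nw})$ for pseudo-circles. For algebraic curves, and especially for circles, cutting methods give better exponents than Theorem~\ref{thm:many} \cite{AAS03,SZ17,CZ26}.
\end{remark}

Table~\ref{tab} compares the old and new bounds.

\begin{table}[ht]
\centering\footnotesize
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|l||c|c|}
\hline
Case & Previous upper bound & This paper\\
\hline\hline
Overlay, $s=1$ & $O((kt+C)\alpha(t))$ & $\Theta(\min\{kt,k^{2/3}C^{2/3}\}+C\alpha(t))$\\
\hline
Overlay, any $s$ & $O(k\lambda_{s+2}(t)+\beta_{s+2}(t)C)$ & $O(k\lambda_s(t)+\beta_{s+2}(t)C)$\\
\hline
Segments & $O(m^{2/3}n^{2/3}+n\alpha(n)+n\log m)$ & $\Theta(m^{2/3}n^{2/3}+n\alpha(n))$\\
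\hline
Pseudo-segments & $O(m^{2/3}n^{2/3}+n\log^2n)$, if $x$-monotone & $\Theta(m^{2/3}n^{2/3}+n\alpha(n))$\\
\hline
General arcs & $O(\sqrt m\,\lambda_{s+2}(n))$ & $O(\beta_s(n)m^{1-\theta}n^{2\theta}+\lambda_{s+2}(n))$\\
\hline
\end{tabular}
\caption{Bounds for $k$ marked faces of an overlay, and for $m$ faces in an arrangement of $n$ arcs. Here $\theta=s/(2s+1)$.}
\label{tab}
\end{table}

\end{document}
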